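\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\operatorname{Re}}

\title[Optimal regularity of the Bergman kernel]{Optimal boundary regularity of the Bergman kernel\\ in H\"older--Zygmund spaces}
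\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\C^n$, $n\ge2$, be a bounded strictly pseudoconvex domain whose boundary is of H\"older--Zygmund class $\La^r$ with $r>2$, or of class $C^{1,1}$, in which case we put $r=2$. We prove that 1) the Bergman kernel $B(\cdot,w_0)$ belongs to $\La^{r-1}(\ov D)$; 2) the Bergman projection is bounded on $\La^s(\ov D)$ for $0<s\le r-1$; 3) $B$ is jointly of class $\La^{r-1}$ off the boundary diagonal and satisfies the size estimates known for smooth domains. The exponent $r-1$ cannot be raised, and the results fail for $C^{1,\alpha}$ boundaries for every $\alpha<1$. This improves theorems of E.~Ligocka and Z.~Shi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine the boundary regularity of the Bergman kernel of a strictly pseudoconvex domain of finite smoothness. Let $\La^s$ denote the H\"older--Zygmund space of order $s>0$. It equals $C^s$ if $s$ is not an integer, and contains $C^{s-1,1}$ if $s$ is an integer. We call a bounded domain $D\subset\C^n$, $n\ge2$, \emph{strictly pseudoconvex of class $X$} if it has a defining function $\rho_0\in X$ such that $\rho_0-c|z|^2$ is plurisubharmonic in $D$ for some $c>0$. For $C^2$ boundaries this is the usual notion. For $r\ge2$ our hypothesis is
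\begin{equation}\label{H}\tag{$\mathrm H_r$}
D\text{ is strictly pseudoconvex of class }\La^r\text{ if }r>2,\text{ and of class }C^{1,1}\text{ if }r=2.
\end{equation}

\begin{thm}\label{T:kernel}
Let $r\ge2$, let $D$ satisfy \eqref{H}, and let $B$ be its Bergman kernel. Then $B(\cdot,w_0)\in\La^{r-1}(\ov D)$ for every $w_0\in D$.
\end{thm}

The best earlier result that we know of is due to Shi \cite{Shi23}: if $bD\in C^{k+3+\alpha}$, with $k\ge0$ an integer and $0<\alpha\le1$, then $B(\cdot,w_0)\in C^{k+\min\{\alpha,1/2\}}(\ov D)$. This refined a theorem of Ligocka \cite{Lig84} for $C^{k+4}$ boundaries. Under Shi's hypothesis Theorem~\ref{T:kernel} gives $\La^{k+2+\alpha}$, a gain of at least two derivatives. It also covers the range $2\le r\le3$. Neither the exponent nor the range of $r$ can be improved.

\begin{thm}\label{T:sharp}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item For every $r\ge2$ there is a domain $D\ni0$ satisfying \eqref{H} such that $B(\cdot,0)\notin\La^t(\ov D)$ for all $t>r-1$.
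\item For every $0<\alpha<1$ there is a strictly pseudoconvex domain $D\ni0$ of class $C^{1,\alpha}$ such that $B(\cdot,0)\notin\La^t(\ov D)$ whenever
\[
t>0\quad\text{and}\quad t>\alpha-\frac{(n-1)(1-\alpha)}{2(1+\alpha)}.
\]
In particular $B(\cdot,0)\notin C^\alpha(\ov D)$.
\end{enumerate}
\end{thm}

In the plane, the Kellogg--Warschawski theorem \cite{Pom92} shows that the Bergman kernel of a simply connected $C^{k,\alpha}$ domain is of class $C^{k-1,\alpha}$ for all $k\ge1$ and $0<\alpha<1$. By the two theorems above, the same statement for strictly pseudoconvex domains in $\C^n$, $n\ge2$, is true exactly when $k\ge2$.

We recall some background. For $C^\infty$ boundaries, Kerzman \cite{Ker72} deduced from Kohn's solution of the $\dbar$-Neumann problem \cite{Koh63} that $B$ is smooth off the boundary diagonal, and Fefferman \cite{Fef74} found its singularity on that diagonal. Phong--Stein \cite{PS77} and Ahern--Schneider \cite{AS79} then showed that the Bergman projection $\Pc$ preserves H\"older classes. For finitely smooth boundaries the standard tool has been the comparison of $\Pc$ with an explicit Cauchy--Fantappi\`e projection, following Kerzman--Stein \cite{KS78}. It underlies \cite{Lig84} and \cite{Shi23}, as well as the theorem of Lanzani and Stein \cite{LS12} that $\Pc$ is bounded on $L^p$, $1<p<\infty$, when $bD\in C^2$. The kernels used in \cite{Lig84,Shi23} already contain three derivatives of the defining function.

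Our proof does not use these kernels. For $z$ near $bD$, with inner normal $\nu$, and a large integer $m$, we show that bounded holomorphic functions satisfy
\begin{equation}\label{intro-rep}
|\rho(z)|^m\,\pa_\nu^mu(z)=\int_Du\;\om\,\ov{k_z}\,dV+\text{a negligible term}.
\end{equation}
Here $\rho$ is a regularized defining function, $k_z$ is concentrated near $z$ and is holomorphic up to a negligible error, and $\om$ is a Lipschitz function which is as regular as $\na\rho$. If $u=\Pc f$ and $\om$ is replaced by the constant $\om(z)$, then $u$ may be replaced by $f$ in the integral. The error made in freezing $\om$ is of lower order. This leads to our main estimate, in which $\delta=\dist(\cdot,bD)$ and $|\cdot|_s$ is the norm of $\La^s(\ov D)$.

\begin{prop}\label{P:main}
Let $D$ satisfy \eqref{H} and let $0<s\le r-1$. Let $f\in\La^s(\ov D)$, and let $e$ be measurable with $|e|\le A\delta^s$. Then $u=\Pc(f+e)$ satisfies
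\[
|u|_s\le C(|f|_s+A),\qquad |\na^ju|\le C_j(|f|_s+A)\,\delta^{s-j}\quad(j>s).
\]
\end{prop}

Several ingredients are borrowed. The regularization of the defining function is a variant of those in \cite{Gon19,Shi23}. We obtain $k_z$ from a weighted Bergman kernel, whose decay we prove by the $L^2$ method of Donnelly--Fefferman \cite{DF83} in the form given by Berndtsson--Charpentier \cite{BC00}; see also Delin \cite{Del98}. We then integrate this kernel along the normal, a device used for other purposes in \cite{HMS14}. The integration by parts in Lemma~\ref{L:ibp} is that of Bell \cite{Bel81}.

The case $e=0$ of Proposition~\ref{P:main} gives the following.

\begin{thm}\label{T:proj}
If $D$ satisfies \eqref{H}, then $\Pc$ is bounded on $\La^s(\ov D)$ for all $0<s\le r-1$.
\end{thm}

For comparison, \cite{Shi23} gives $\Pc\colon C^{k+\beta}\to C^{k+\min\{\alpha,\beta/2\}}$ for $0<\beta\le1$ when $bD\in C^{k+3+\alpha}$. Since $B(\cdot,0)$ is the projection of a function in $C_c^\infty(D)$, Theorem~\ref{T:sharp} shows that Theorem~\ref{T:proj} is sharp as well. Finally we let both variables tend to the boundary. Put
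\[
\Psi(z,w)=\delta(z)+\Big|\sum_j\frac{\pa\rho_0}{\pa z_j}(z)(w_j-z_j)\Big|+|w-z|^2.
\]

\begin{thm}\label{T:off}
If $D$ satisfies \eqref{H}, then for all $z,w\in D$ and integers $j\ge0$,
\[
|\na_z^jB(z,w)|\le C_j\begin{cases}\Psi(z,w)^{-n-1-j},&j<r-1,\\ \delta(z)^{r-1-j}\,\Psi(z,w)^{-n-r},&j>r-1.\end{cases}
\]
Moreover, $B$ is locally of class $\La^{r-1}$ on $(\ov D\times\ov D)\setminus\{(p,p):p\in bD\}$.
\end{thm}

The bound $|B|\le C\Psi^{-n-1}$ appears to be new even for $C^2$ boundaries, where the lack of such estimates is noted in \cite{LS12}. It extends the $L^p$ theorem of that paper to $C^{1,1}$ boundaries (Remark~\ref{R:Lp}). We do not treat boundaries of class $\La^2$ that are not $C^{1,1}$, and we do not claim that the loss in Theorem~\ref{T:sharp}(ii) is the largest possible.

Section~\ref{S:pre} contains the regularization and the boundary geometry. Section~\ref{S:ker} constructs $k_z$ and proves \eqref{intro-rep}. Proposition~\ref{P:main} and Theorems~\ref{T:kernel} and~\ref{T:proj} are proved in Section~\ref{S:main}, and Theorem~\ref{T:off} in Section~\ref{S:off}. The examples are in Section~\ref{S:ex}.

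As for notation, $\La^s(\ov D)$ consists of the restrictions of functions in $\La^s(\C^n)$. We write $\na^jf$ for the collection of all real derivatives of order $j$, and $(f,g)=\int f\ov g\,dV$. For $\nu\in\C^n$ we put $\pa_\nu=\sum\nu_j\,\pa/\pa\zeta_j$ and $\dbar_\nu=\sum\ov\nu_j\,\pa/\pa\ov\zeta_j$. The relation $a\ls b$ means $a\le Cb$, and $a\approx b$ means $a\ls b\ls a$. Except in Section~\ref{S:ex}, $D$ satisfies \eqref{H}.

\section{Preliminaries}\label{S:pre}

For $s,t>0$ and an integer $j\ge0$, let
\[
\mu_j^s(t)=1\quad(j<s),\qquad \mu_j^s(t)=1+|\log t|\quad(j=s),\qquad \mu_j^s(t)=t^{s-j}\quad(j>s).
\]
For bounded $t$, an inspection of the cases gives
\begin{equation}\label{mu}
\mu_i^s\mu_j^s\ls\mu_{i+j}^s,\qquad t\mu_{j+1}^s\ls\mu_j^s,\qquad 1\ls\mu_j^{s'}\ls\mu_j^s\quad(s'\ge s).
\end{equation}

\begin{lemma}\label{L:reg}
\begin{enumerate}[(i)]
\item Every $f\in\La^s(\ov D)$ can be written as $F+e$, where $F\in C^\infty(D)$, $|\na^jF|\le C_j|f|_s\,\mu_j^s(\delta)$ for all $j$, and $|e|\ls|f|_s\,\delta^s$.
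\item $D$ has a defining function $\rho\in C^{1,1}(\C^n)\cap C^\infty(D)$ such that $\rho-c|z|^2$ is plurisubharmonic in $D$ for some $c>0$, $|\na(\rho-\rho_0)|\ls\delta$, and $|\na^{j+1}\rho|\le C_j\,\mu_j^{r-1}(\delta)$ in $D$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $f$ to $\C^n$, and let $|f|_s=1$. Let $f_t$ be its mollification at scale $t\le1$ by a kernel $\phi\in C_c^\infty$ with integral $1$ and vanishing moments of orders $1,\dots,\lfloor s\rfloor$. We have the standard estimates
\[
|\na^jf_t|\ls\mu_j^s(t),\qquad|\na^j(f_t-f_{t/2})|\ls t^{s-j},\qquad|\na^j(f_t-f)|\ls t^{s-j}\ \text{ if }j<s.
\]
Take a partition of unity $\{\chi_k\}$ on $D$ with $\delta\approx2^{-k}$ on $\supp\chi_k$ and $|\na^j\chi_k|\le C_j2^{jk}$. Put $F=\sum\chi_kf_{\ve2^{-k}}$, with $\ve>0$ small and fixed. Where $\delta\approx2^{-l}$ we have
\[
F=f_{\ve2^{-l}}+\sum_{|k-l|\le C}\chi_k\,(f_{\ve2^{-k}}-f_{\ve2^{-l}}),
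\]
and the assertions follow.

(ii) Apply this construction to $f=\rho_0$ with $s=r$. If $r=2$, take $\phi$ even and nonnegative instead; the three estimates still hold, and $|\na^2f_t|\ls1$. Let $\rho=F$ in $D$ and $\rho=\rho_0$ elsewhere. From $\rho-\rho_0=\sum\chi_k(f_{\ve2^{-k}}-f)$ we get, with constants independent of $\ve$,
\[
|\rho-\rho_0|\ls(\ve\delta)^2,\qquad|\na(\rho-\rho_0)|\ls\ve\delta,\qquad\na^2\rho=\sum\chi_k\na^2f_{\ve2^{-k}}+O(\ve).
\]
So $\rho$ is a $C^{1,1}$ defining function if $\ve$ is small. On $\supp\chi_k$ the Levi form of $f_{\ve2^{-k}}$ has a positive lower bound independent of $k$ and of small $\ve$. For $r=2$ this holds because $\phi\ge0$, and for $r>2$ because $\na^2f_t\to\na^2f$ uniformly. It remains to fix $\ve$ small.
\end{proof}

We work simultaneously on the domains
\[
\Om=D_\tau=\{\rho<-\tau\},\qquad y=-\rho-\tau,\qquad0\le\tau\le\tau_0,
\]
where $\tau_0$ is small. \emph{All constants are independent of $\tau$.} These domains are uniformly Lipschitz, and $y\approx\dist(\cdot,b\Om)\le\delta$ on $\Om$. For $\tau>0$ they are strictly pseudoconvex with $C^\infty$ boundary.

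Let $\Sc^s$ be the class of $F\in C^\infty(\Om)$ with $|\na^jF|\le C_j\mu_j^s(y)$ for all $j$, and put
\[
\|F\|_{\Sc^s}=\max_{j\le m}\ \sup_\Om\ |\na^jF|/\mu_j^s(y).
\]
The integer $m>2r$ will be fixed in Section~\ref{S:ker}. By \eqref{mu}, $\Sc^s$ is an algebra, and $1/F$ obeys the same estimates as $F\in\Sc^s$ wherever $|F|\gtrsim1$. By Lemma~\ref{L:reg}, $\na y\in\Sc^{r-1}$. Leibniz' rule and \eqref{mu} then show that
\begin{equation}\label{ynabla}
F\in\Sc^{r-1}\ \Longrightarrow\ y\na F\in\Sc^{r-1}.
\end{equation}

For $z\in\Om$ set
\begin{gather*}
\ell_z(\zeta)=\sum_j\frac{\pa\rho}{\pa z_j}(z)(\zeta_j-z_j),\qquad
\Phi(z,\zeta)=\big(y(z)^2+|\ell_z(\zeta)|^2+|\zeta-z|^4\big)^{1/2},\\
Q(z)=\{\zeta:|\ell_z(\zeta)|^2+|\zeta-z|^4<c_1^2y(z)^2\}.
\end{gather*}
For $\tau=0$ we have $\Phi\approx\Psi$.

\begin{lemma}\label{L:geo}
There are $c_0,c_1,y_0\in(0,1)$ such that the following hold for $z,\zeta,w\in\Om$.
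\begin{enumerate}[(a)]
\item $y(z)+y(\zeta)\ls\Phi(z,\zeta)\approx\Phi(\zeta,z)$, $\ \Phi(z,w)\ls\Phi(z,\zeta)+\Phi(\zeta,w)$, and $|\na_\zeta^j\Phi|\le C_j\Phi^{1-j}$.
\item $\int_\Om\Phi(z,\zeta)^{-n-1-\ve}\,dV(\zeta)\le C_\ve\,y(z)^{-\ve}$ for $\ve>0$.
\item $Q(z)\subset\Om$ has volume $\approx y(z)^{n+1}$. On $Q(z)$ we have $y\approx y(z)$ and $\Phi(\cdot,w)\approx\Phi(z,w)$.
\item Let $y(z)<y_0$, and let $\nu$ be the unit vector in the direction of $-(\pa\rho/\pa\ov z_j(z))_j$. If $\zeta\in U_z:=\Om\cap\{|\zeta-z|<2c_0\}$ and $0\le t\le c_0$, then $\RE\pa_\nu y(\zeta)\gtrsim1$, $\zeta+t\nu\in\Om$, and
\[
y(\zeta+t\nu)\approx y(\zeta)+t,\qquad\Phi(\zeta+t\nu,w)\gtrsim\Phi(\zeta,w)+t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\na\rho$ is Lipschitz,
\[
|y(\zeta)-y(z)+2\RE\ell_z(\zeta)|\ls|\zeta-z|^2,\qquad|\ell_z(w)-\ell_z(\zeta)-\ell_\zeta(w)|\ls|z-\zeta||\zeta-w|.
\]
These give the first two statements in (a), and the third follows by differentiating $\Phi^2$. Since $|\na\rho|+y\approx1$, the set $\{\zeta:\Phi(z,\zeta)<t\}$ has volume $O(t^{n+1})$, and it is empty for $t\le y(z)$. This gives (b). For small $c_1$, (c) follows from the first displayed inequality and (a). For small $c_0$ and $y_0$ we have $\RE\pa_\nu y\approx1$ on $\{|\zeta-z|<3c_0\}$. This gives (d), because $\Phi(w,\zeta+t\nu)\gtrsim y(\zeta+t\nu)\gtrsim t$ and $\Phi(w,\cdot)$ is Lipschitz.
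\end{proof}

Let $u$ be holomorphic in $\Om$ and $0<s<m$. Integrating along the segments $z+t\nu$, $0\le t\le c_0$, and using Cauchy's estimates in the interior, we obtain
\begin{equation}\label{lower}
\|u\|_{\Sc^s}\ls\sup_\Om y^{m-s}|\na^mu|+\|u\|_{L^2(\Om)}.
\end{equation}
If $X$ is a unit vector orthogonal to $\nu$, then $Q(z)$ contains the complex disc of radius $(c_1y(z))^{1/2}$ about $z$ in the direction $X$. Cauchy's estimate on these discs gives
\begin{equation}\label{tang}
|\na^mu(z)|\ls|\pa_\nu^mu(z)|+y(z)^{-1/2}\sup_{Q(z)}|\na^{m-1}u|,\qquad y(z)<y_0.
\end{equation}

We need the Hardy--Littlewood lemma in a form that includes integer exponents.

\begin{lemma}\label{L:HL}
Let $u$ be harmonic on a bounded Lipschitz domain $G$, and let $0<s<l$ with $l$ an integer. If $|u|\le A$ and $|\na^lu|\le A\dist(\cdot,bG)^{s-l}$, then $\|u\|_{\La^s(\ov G)}\ls A$.
\end{lemma}

\begin{proof}
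In a boundary chart with inward transversal direction $v$, Taylor's formula gives
\[
u(x)=\sum_{j<l}\frac{(-t)^j}{j!}\,\big((v\cdot\na)^ju\big)(x+tv)+O(At^s)
\]
for small $t$. By interior estimates, the sum has $C^l$ norm $O(At^{s-l})$. After a partition of unity and Stein's extension \cite{Ste70}, this says that $u$ belongs to the interpolation space $(C^0,C^l)_{s/l,\infty}=\La^s$.
\end{proof}

Finally we recall H\"ormander's estimate \cite{Hor65}, in the form of \cite[Ch.~VIII, \S6]{Dem}. Let $\varphi$ be smooth and strictly plurisubharmonic on the pseudoconvex domain $\Om$. If $v\in L^2(\Om,e^{-\varphi})$ is smooth and orthogonal to the holomorphic functions in that space, then
\begin{equation}\label{Hor}
\int_\Om|v|^2e^{-\varphi}\,dV\le\int_\Om|\dbar v|^2_{i\pa\dbar\varphi}\,e^{-\varphi}\,dV.
\end{equation}
Taking $\varphi=|z|^2$ shows that the Bergman projection $\Pc_\Om$ of $\Om$ satisfies
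\begin{equation}\label{Hor0}
\|k-\Pc_\Om k\|_{L^2}\ls\|\dbar k\|_{L^2}.
\end{equation}

\section{Estimates of the kernels}\label{S:ker}

Fix an integer $N\ge(2n+1)(r+n+1)$. Let $K(\zeta,z)$ be the reproducing kernel of the holomorphic functions in $L^2(\Om,y^{2m}dV)$. The next lemma fixes $m$.

\begin{lemma}\label{L:K}
If $m\ge N$ is large enough, then for all $j\ge0$,
\[
|\na_\zeta^jK(\zeta,z)|\le C_j\,y(z)^{N-m}\,y(\zeta)^{N-m-j}\,\Phi(z,\zeta)^{-n-1-2N}.
\]
\end{lemma}

\begin{proof}
Fix $z$ and write $\Phi=\Phi(z,\cdot)$. Let
\[
\Theta=i\pa\dbar(-\log y)=\frac{i\pa\dbar\rho}{y}+\frac{i\pa y\wedge\dbar y}{y^2}.
\]
A $(1,0)$ vector $X$ at $\zeta$ with $|X|_\Theta\le1$ satisfies $|X|\ls y^{1/2}$ and $|Xy|\le y$. Hence $|X\ell_z|\ls y+|\zeta-z|\,y^{1/2}\ls\Phi$, and $|X(\Phi^2)|\ls\Phi^2$. Thus
\begin{equation}\label{grad}
|\dbar\log y|_\Theta\le1,\qquad|\dbar\log\Phi|_\Theta\ls1.
\end{equation}
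Put $N'=2N+n+1$ and, for $\ve>0$,
\[
\varphi=-2m\log y,\qquad\psi=N'\log\frac{\Phi^2}{y(z)(y+\ve)}.
\]
The function $\psi$ is bounded. It is plurisubharmonic, because $-y$ is plurisubharmonic and $\Phi^2$ is a sum of squared moduli of holomorphic functions. By \eqref{grad}, $|\dbar\psi|_\Theta\le C_1N'$ with $C_1$ independent of $m$, $z$ and $\ve$.

Let $\beta\ge0$ have integral $1$ and be a constant multiple of $b\big((\Phi^2-y(z)^2)/(c_1y(z))^2\big)$, where $b\in C_c^\infty(-1,1)$ is a fixed nonnegative function with $b(0)=1$. Then $\beta$ is supported in $Q(z)$, and $|\beta|+|\dbar\beta|_\Theta\ls y(z)^{-n-1}$. Since $\beta$ is invariant under the rotations $\zeta-z\mapsto e^{i\theta}(\zeta-z)$, we have $\int h\beta\,dV=h(z)$ for holomorphic $h$. Therefore
\[
v=\beta y^{-2m}-K(\cdot,z)
\]
is orthogonal to the holomorphic functions in $L^2(e^{-\varphi})$. As $\psi$ is bounded, $ve^\psi$ is orthogonal to the holomorphic functions in $L^2(e^{-\varphi-\psi})$. Since $i\pa\dbar(\varphi+\psi)\ge2m\Theta$, \eqref{Hor} gives
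\[
\int|v|^2e^{\psi-\varphi}\le\frac1{2m}\int|\dbar v+v\dbar\psi|_\Theta^2\,e^{\psi-\varphi}
\le\frac1m\int|\dbar v|_\Theta^2\,e^{\psi-\varphi}+\frac{(C_1N')^2}{m}\int|v|^2e^{\psi-\varphi}.
\]
We take $m\ge2(C_1N')^2$ and absorb the last term. The form $\dbar v$ is supported in $Q(z)$, where $e^\psi\ls1$ and $|\dbar v|_\Theta\ls y(z)^{-n-1-2m}$. Letting $\ve\to0$, we get
\[
\int_\Om|K(\cdot,z)|^2\,y^{2m}\Big(\frac{\Phi^2}{y(z)\,y}\Big)^{N'}dV\ls y(z)^{-n-1-2m}.
\]
The sub-mean value inequality on $Q(\zeta)$ and Lemma~\ref{L:geo}(c) now give the case $j=0$. The other cases follow from Cauchy's estimates.
\end{proof}

For the rest of this section let $y(z)<y_0$, and let $\nu$ and $U_z$ be as in Lemma~\ref{L:geo}(d). Note that $\nu$ is a constant vector. Let $\chi$ be a translate of a fixed cutoff function, with $\chi=1$ on $\{|\zeta-z|\le c_0\}$ and compact support in $\{|\zeta-z|<2c_0\}$. Define
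\begin{gather*}
g(\zeta)=\frac{(-1)^m\,y(z)^m}{(m-1)!}\int_0^{c_0}t^{m-1}K(\zeta+t\nu,z)\,dt\quad(\zeta\in U_z),\qquad k_z=\chi g,\\
W=\dbar_\nu^{\,m}(y^{2m}),\qquad\om=\pa_\nu^mW.
\end{gather*}
The function $g$ is holomorphic in $U_z$, and $\om$ is real.

We shall integrate by parts using the following observation. If $G\in C^1(\Om)$, $|G|\ls y$, and $\pa_\nu G$ is bounded, then $\int_\Om\pa_\nu G\,dV=0$; the same holds for $\dbar_\nu$. To see this, cut $G$ off where $y<\eta$ and let $\eta\to0$.

\begin{prop}\label{P:rep}
Write $\Phi=\Phi(z,\cdot)$. Uniformly in $z$, the following hold.
\begin{enumerate}[(i)]
\item $|\na^jg|+|\na^jk_z|\ls y(z)^N\Phi^{-n-1-N-j}$ on $U_z$ for $j=0,1$, and $|\dbar k_z|\ls y(z)^N$.
\item $\om\in\Sc^{r-1}$ and $|\na\om|\ls1$.
\item There is a function $e_z$ with $|e_z|\ls y(z)^Ny$ such that every bounded holomorphic function $u$ on $\Om$ satisfies
\begin{equation}\label{rep}
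y(z)^m\,\pa_\nu^mu(z)=(u,\om k_z)+(u,e_z).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemmas~\ref{L:K} and~\ref{L:geo}(d),
\[
|\na^jg|\ls y(z)^N\int_0^{c_0}t^{m-1}(y+t)^{N-m-j}(\Phi+t)^{-n-1-2N}\,dt.
\]
For $j\le1$ the integrand is at most $t^{N-1-j}(\Phi+t)^{-n-1-2N}$, which gives the first estimate. The second follows because $\dbar k_z=g\dbar\chi$ is supported where $\Phi\gtrsim1$. For $1\le j\le m$ we have $t^{m-1}(y+t)^{N-m-j}\ls y^{1-j}$, so that also
\begin{equation}\label{gj}
|\na^jk_z|\ls y(z)^N\,y^{1-j}\,\Phi^{-n-1-2N},\qquad1\le j\le m.
\end{equation}

(ii) We have $\na(y^kF)=y^{k-1}(kF\na y+y\na F)$. By \eqref{ynabla} and induction, every derivative of $y^{2m}$ of order $i\le2m$ lies in $y^{2m-i}\Sc^{r-1}$. In particular $\om\in\Sc^{r-1}$ and $|W|\ls y^m$. Next, $\na\om$ is a linear combination of terms
\[
y^{2m-k}\,\na^{l_1}y\cdots\na^{l_k}y,\qquad k\le2m,\quad l_i\ge1,\quad l_1+\dots+l_k=2m+1.
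\]
At least one $l_i$ is $\ge2$. Since $|\na y|\ls1$ and $|\na^ly|\ls y^{2-l}$ for $l\ge2$, each term is bounded.

(iii) Write $K=K(\cdot,z)$ and $H=y(z)^mK-\pa_\nu^mk_z$. Where $|\zeta-z|<c_0$, Taylor's formula in $t$ gives
\[
H(\zeta)=y(z)^m\sum_{j<m}\frac{(-c_0)^j}{j!}\,(\pa_\nu^jK)(\zeta+c_0\nu)=O\big(y(z)^N\big).
\]
Elsewhere $\Phi\gtrsim1$, and we use Lemma~\ref{L:K} and \eqref{gj}. In both cases $|H|\ls y(z)^Ny^{1-m}$. So $e_z:=(-1)^mWH$ has the required size.

Since $|\na^ju|\ls y^{-j}$, the kernel $K$ reproduces $\pa_\nu^mu$. Integrating by parts $m$ times and using $\pa_\nu\ov K=0$, we get
\[
y(z)^m\pa_\nu^mu(z)=y(z)^m\int_\Om\pa_\nu^mu\;\ov K\,y^{2m}\,dV=(-1)^m\big(u,\,y(z)^mKW\big)=(-1)^m(u,W\pa_\nu^mk_z)+(u,e_z).
\]
Finally, $(-1)^mW\pa_\nu^mk_z-\om k_z=\pa_\nu G$, where $G=\sum_{j<m}\pm\,\pa_\nu^jk_z\,\pa_\nu^{m-1-j}W$. For fixed $z$ we have $G=O(y)$ and $\pa_\nu G=O(1)$. Hence $(u,\pa_\nu G)=\int\dbar_\nu(u\ov G)\,dV=0$.
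\end{proof}

By (i) and Lemma~\ref{L:geo}(b),
\begin{equation}\label{moment}
\int_{U_z}\Phi^s|g|\,dV\ls y(z)^s,\qquad0<s\le r-1.
\end{equation}
Given $0<s\le r-1$, we fix $\kappa\in(0,\frac12]$ so small that $\sigma:=s-\kappa$ is positive and $[\sigma,s)$ contains no integer.

\begin{lemma}\label{L:ibp}
We have
\[
|(F,k_z)|\ls\|F\|_{\Sc^s}\,y(z)^s,\qquad
\big|\big(F,(\om-\om(z))k_z\big)\big|\ls\|F\|_{\Sc^\sigma}\,y(z)^s.
\]
\end{lemma}

\begin{proof}
Let $a=1/\pa_\nu y$ on $U_z$, so that $|\na^ja|\ls\mu_j^s(y)$. Let $TG=\pa_\nu(aG)$. We have $y^k=a\,\pa_\nu(y^{k+1})/(k+1)$ and $\pa_\nu\ov g=0$. Hence, if $y^j\na^jF$ is bounded for $j\le m$, then $m$ integrations by parts give
\[
(F,k_z)=\frac{(-1)^m}{m!}\int_{U_z}y^m\,T^m(\chi F)\,\ov g\,dV.
\]
By \eqref{mu}, $|T^m(\chi F)|\ls\sum_{j\le m}\mu_{m-j}^s(y)|\na^jF|$. If $\|F\|_{\Sc^s}\le1$, it follows that $y^m|T^m(\chi F)|\ls y^s\ls\Phi^s$, and \eqref{moment} gives the first estimate.

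Now let $\|F\|_{\Sc^\sigma}\le1$, and apply the formula to $(\om-\om(z))F$. Since $\om\in\Sc^s$,
\[
y^m\big|T^m\big(\chi(\om-\om(z))F\big)\big|\ls|\om-\om(z)|\,y^\sigma+\sum_{j<m}\big(y^{m-j}\mu_{m-j}^s(y)\big)\big(y^j\mu_j^\sigma(y)\big).
\]
The first term is $\ls|\zeta-z|\,y^\sigma\ls\Phi^{1/2+\sigma}\ls\Phi^s$. Consider a term of the sum. If $m-j>s$, its first factor is $y^s$ and its second is bounded. Otherwise $1\le m-j\le s$, and $j>s$ because $m>2s$. Then the first factor is $\ls y^{1/2}$ and the second is $y^\sigma$. So the whole expression is $\ls\Phi^s$, and we apply \eqref{moment} again.
\end{proof}

\section{Proof of Proposition~\ref{P:main} and Theorems~\ref{T:kernel} and~\ref{T:proj}}\label{S:main}

\begin{proof}[Proof of Proposition~\ref{P:main}]
Assume $|f|_s+A\le1$. By Lemma~\ref{L:reg}(i), after changing $e$, we may replace $f$ by a function $F\in C^\infty(D)$ with $|\na^jF|\ls\mu_j^s(\delta)$. We still have $|e|\ls\delta^s$.

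Let $\tau>0$, $\Om=D_\tau$, and $e_\tau=e\,\mathbf 1_{D_{2\tau}}$. On $\Om$ we have $\|F\|_{\Sc^s}\ls1$ and $|e_\tau|\ls y^s$. Put
\[
f_\tau=F+e_\tau,\qquad u_\tau=\Pc_\Om f_\tau.
\]
Then $\|f_\tau\|_{L^2(\Om)}+\|u_\tau\|_{L^2(\Om)}\ls1$. By Kohn's theorem \cite{Koh63} (see also \cite{CS01}), the Bergman projection of a $C^\infty$ strictly pseudoconvex domain preserves $C^\infty(\ov\Om)$. Now $F\in C^\infty(\ov\Om)$. Also $e_\tau$ has compact support in $\Om$, so it has the same projection as its convolution with a small radial mollifier. Thus $u_\tau\in C^\infty(\ov\Om)$, and
\[
M:=\sup_\Om y^{m-s}|\na^mu_\tau|<\infty.
\]
We show that $M$ is bounded independently of $\tau$.

Let $y(z)<y_0$. Since $u_\tau-f_\tau$ is orthogonal to $\Pc_\Om k_z$, formula \eqref{rep} becomes
\begin{align*}
y(z)^m\pa_\nu^mu_\tau(z)={}&\om(z)(f_\tau,k_z)+\om(z)(u_\tau-f_\tau,\,k_z-\Pc_\Om k_z)\\
&+(u_\tau,e_z)+\big(u_\tau,(\om-\om(z))k_z\big).
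\end{align*}
The first term is $O(y(z)^s)$, by Lemma~\ref{L:ibp} for $F$ and by \eqref{moment} for $e_\tau$. The second and third are $O(y(z)^N)$, by \eqref{Hor0} and Proposition~\ref{P:rep}. The fourth is $O(\|u_\tau\|_{\Sc^\sigma}\,y(z)^s)$ by Lemma~\ref{L:ibp}. Furthermore,
\[
y(z)^{-1/2}\sup_{Q(z)}|\na^{m-1}u_\tau|\ls\|u_\tau\|_{\Sc^\sigma}\,y(z)^{\sigma+1/2-m}\ls\|u_\tau\|_{\Sc^\sigma}\,y(z)^{s-m}.
\]
We insert these bounds in \eqref{tang}, use Cauchy's estimates where $y\ge y_0$, and apply \eqref{lower}. This gives
\[
M\ls1+\|u_\tau\|_{\Sc^\sigma}\ls1+\sup_\Om y^{m-\sigma}|\na^mu_\tau|.
\]
For any $\eta>0$, the last supremum is at most $\eta^\kappa M$ on $\{y<\eta\}$, and at most $C_\eta$ on $\{y\ge\eta\}$ by the $L^2$ bound. Choosing $\eta$ small gives $M\ls1$.

Extend $u_\tau$ by zero to $D$. Along a sequence $\tau\to0$ it converges, weakly in $L^2(D)$ and locally uniformly, to a holomorphic function $\tilde u$. For holomorphic $h\in L^2(D)$ we have $\int_{D_\tau}(u_\tau-f_\tau)\ov h\,dV=0$. In the limit $(\tilde u-F-e,h)=0$, so $\tilde u=u$. Hence $|\na^mu|\ls\delta^{s-m}$ on $D$. The estimates for $\na^ju$ follow from \eqref{lower} if $j\le m$, and from Cauchy's estimates if $j>m$. Since \eqref{lower} also bounds $\sup|u|$, Lemma~\ref{L:HL} gives $|u|_s\ls1$.
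\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:kernel} and~\ref{T:proj}]
For Theorem~\ref{T:proj}, take $e=0$. For Theorem~\ref{T:kernel}, let $e\in C_c^\infty(D)$ be real, radial about $w_0$, and of integral $1$. By the mean value property, $B(\cdot,w_0)=\Pc e$. Apply Proposition~\ref{P:main} with $f=0$ and $s=r-1$.
\end{proof}

\section{Proof of Theorem~\ref{T:off}}\label{S:off}

In this section $\Om=D$ and $s=r-1$, with $\kappa$ and $\sigma$ as before. Fix $w\in D$ and let $u=B(\cdot,w)$. All constants will be independent of $w$. By Section~\ref{S:main}, $u$ is bounded and
\[
M:=\sup_{z\in D}\ y(z)^{m-\sigma}\,\Phi(z,w)^{n+1+\sigma}\,|\na^mu(z)|<\infty.
\]
The argument for Theorem~\ref{T:kernel} bounds $\sup_D|B(\cdot,z)|$ uniformly for $z$ in compact sets. By the symmetry of $B$ and Cauchy's estimates,
\begin{equation}\label{int}
|\na^ju|\le C_\eta\quad\text{on }\{y\ge\eta\},\qquad j\le m.
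\end{equation}
Integrating along normal segments, with Lemma~\ref{L:geo}(d) and \eqref{int}, we find
\begin{equation}\label{lowB}
|\na^ju(\zeta)|\ls(1+M)\begin{cases}y(\zeta)^{\sigma-j}\,\Phi(\zeta,w)^{-n-1-\sigma},&\sigma<j\le m,\\ \Phi(\zeta,w)^{-n-1-j},&j<\sigma.\end{cases}
\end{equation}
At the step $j=\lfloor\sigma\rfloor$ we used $\int_0^\infty t^{\sigma-j-1}(\Phi+t)^{-n-1-\sigma}dt=C\Phi^{-n-1-j}$.

Let $y(z)<y_0$ and $\la=\Phi(z,w)$, so that $y(z)\le\la\ls1$. Let $\chi_\la$ be a smooth function of $\Phi(z,\cdot)/\la$ which equals $1$ where $\Phi(z,\cdot)\le c\la$ and $0$ where $\Phi(z,\cdot)\ge2c\la$. By Lemma~\ref{L:geo}(a), $|\na^j\chi_\la|\ls\la^{-j}$. If $c$ is small, then also $\Phi(\cdot,w)\gtrsim\la$ and $y\ls\la$ on $\supp\chi_\la$. Put
\[
G=(1-\chi_\la)(\om-\om(z))k_z.
\]
Since $(u,h)=\ov{\Pc h(w)}$ for all $h\in L^2(D)$, \eqref{rep} reads
\[
y(z)^m\pa_\nu^mu(z)=\om(z)\,\ov{\Pc k_z(w)}+\ov{\Pc e_z(w)}+\ov{\Pc G(w)}+\big(\chi_\la u,(\om-\om(z))k_z\big)=:I_1+I_2+I_3+I_4.
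\]

To estimate $I_1$, let $v=k_z-\Pc k_z$. By \eqref{Hor0}, $\|v\|_{L^2}\ls y(z)^N$. By Theorem~\ref{T:proj} and Proposition~\ref{P:rep}(i), $|v|_{1/2}\ls y(z)^{-n-2}$. Averaging over balls of radius $\eta\le1$ gives
\[
\sup|v|\ls\eta^{-n}\|v\|_{L^2}+\eta^{1/2}|v|_{1/2}.
\]
We take $\eta=y(z)^{2(s+n+2)}$. By the choice of $N$ this yields $\sup|v|\ls y(z)^s$. Hence
\[
|I_1|\ls y(z)^N\la^{-n-1-N}+y(z)^s\ls y(z)^s\la^{-n-1-s}.
\]

Since $|e_z|\ls y(z)^N\delta$, Proposition~\ref{P:main} gives $|I_2|\ls y(z)^N$.

On $\supp G$ we have $\Phi(z,\cdot)\gtrsim\la$, and everywhere $|\om-\om(z)|\ls\Phi(z,\cdot)^{1/2}$. Therefore
\[
|G|\ls y(z)^N\la^{-n-1-N+1/2},\qquad|\na G|\ls y(z)^N\la^{-n-1-N-1/2}.
\]
It follows that $|G|_{1/2}\ls y(z)^N\la^{-n-1-N}$. By Theorem~\ref{T:proj}, $|I_3|\ls y(z)^s\la^{-n-1-s}$.

By \eqref{lowB}, Leibniz' rule and the properties of $\chi_\la$, we have $\|\chi_\la u\|_{\Sc^\sigma}\ls(1+M)\la^{-n-1-\sigma}$. So Lemma~\ref{L:ibp} gives $|I_4|\ls(1+M)\,y(z)^s\la^{-n-1-\sigma}$.

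By \eqref{lowB}, the last term in \eqref{tang} is $\ls(1+M)\,y(z)^{s-m}\la^{-n-1-\sigma}$. Altogether,
\begin{equation}\label{Q}
y(z)^{m-s}\,\la^{n+1+s}\,|\na^mu(z)|\ls1+\la^\kappa M.
\end{equation}
Multiplying by $(y(z)/\la)^\kappa\le1$, we get
\[
y(z)^{m-\sigma}\la^{n+1+\sigma}|\na^mu(z)|\ls1+y(z)^\kappa M.
\]
We use this where $y(z)<\eta$ and use \eqref{int} elsewhere. Then $M\le C_\eta+C\eta^\kappa M$, and so $M\ls1$. Now \eqref{lowB} is the asserted estimate for $j<s$, because $[\sigma,s)$ contains no integer. Inequalities \eqref{Q} and \eqref{int} give the estimate for $j=m$. The cases $s<j<m$ follow by integration along normal segments, and the cases $j>m$ by Cauchy's estimates.

It remains to prove joint regularity. A point of $\ov D\times\ov D$ off the boundary diagonal has a neighborhood which meets $D\times D$ in a Lipschitz domain on which $\Phi\gtrsim1$. There $B$ is bounded and harmonic. Let $i+j=2m$; by symmetry we may assume $i\ge m$. Cauchy's estimates in $w$ give
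\[
|\na_z^i\na_w^jB|\ls\delta(z)^{s-i}\delta(w)^{-j}\le\min\{\delta(z),\delta(w)\}^{s-2m},
\]
and Lemma~\ref{L:HL} finishes the proof.\qed

\begin{rem}\label{R:Lp}
For $0<\ve<1$, integration along normal lines shows that the integral of $\delta^{-\ve}$ over $\{\Phi(z,\cdot)<t\}$ is $O(t^{n+1-\ve})$. Hence $\int_D|B(z,\cdot)|\,\delta^{-\ve}dV\ls\delta(z)^{-\ve}$. By Schur's test, the operators with kernels $B$ and $|B|$ are bounded on $L^p(D)$, $1<p<\infty$, for every strictly pseudoconvex domain of class $C^{1,1}$.
\end{rem}

\section{Proof of Theorem~\ref{T:sharp}}\label{S:ex}

Let $\mathbb B$ be the unit ball and $\mathbb D$ the unit disc. Recall that the Taylor coefficients $c_k$ of a holomorphic function in $\La^t(\ov{\mathbb D})$ are $O(k^{-t})$.

\subsection{Part (i)}
The lacunary series $h(\xi)=\sum_{j\ge1}j^{-2}2^{-jr}\xi^{2^j}$ belongs to $C^r(\ov{\mathbb D})$, whether or not $r$ is an integer. Extend it to a compactly supported $C^r$ function on $\C$. For small $\ve>0$, the map $F(z)=(z_1+\ve h(z_1),z_2,\dots,z_n)$ is a $C^r$ diffeomorphism of $\C^n$ which is holomorphic on $\mathbb B$. So $D=F(\mathbb B)$ satisfies \eqref{H}, with defining function $|F^{-1}|^2-1$. By the transformation law,
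\[
B(F(z),0)=\frac{c_n}{1+\ve h'(z_1)},\qquad c_n>0.
\]
Suppose $B(\cdot,0)\in\La^t(\ov D)$ for some $t>r-1$. We may assume that $t<r$ and that $t$ is not an integer. Then $h'\in C^t(\ov{\mathbb D})$. This is impossible, since the coefficient of $\xi^{2^j-1}$ in $h'$ is $j^{-2}2^{-j(r-1)}$.\qed

\subsection{Part (ii)}
We make two dents in the ball near each of a sequence of great circles. The first dent has a logarithmic profile. Such profiles are a known source of counterexamples, for instance to uniform estimates for $\dbar$ \cite{Ber93} and to bounds for the ratio of the Bergman and Szeg\H o kernels \cite{Xin26}. The second dent oscillates along the circle.

\smallskip\noindent\emph{Step 1: the dents.}
We use coordinates $(z,w)\in\C^{n-1}\times\C$. Fix smooth cutoff functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\chi(z)$ equals $1$ for $|z|\le1$ and is supported in $|z|<2$;
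\item $b(z)\not\equiv0$ is radial and supported in $1<|z|<2$;
\item $\chi_1(w)$ equals $1$ for $\frac34\le|w|\le1$ and is supported in $\frac12<|w|<2$.
\end{itemize}
Fix also $0\le H\in C_c^\infty(\C)$ with $H(\xi)=|1+\xi|^2$ for $|\xi|\le2$. For a large integer $T$ put
\[
\ve=T^{-\frac1{1+\alpha}},\qquad L=T^{-\frac14},\qquad E=T^{-1-\alpha},\qquad A=(\ve\sqrt T)^{1-n}=T^\gamma,\quad\gamma=\frac{(n-1)(1-\alpha)}{2(1+\alpha)}.
\]
With $b_T(z)=b(\sqrt Tz)$, define
\[
p(z)=\frac{n-1}{T}\,\chi\Big(\frac zL\Big)\log\Big(1+\frac{|z|^2}{\ve^2}\Big),\qquad h(z,w)=E\,b_T(z)^2H(Aw^T),\qquad\pi_T=\chi_1(w)(p+h)\ge0.
\]
On $\supp\chi_1$ we have $p+h\ls T^{-1}\log T$ and
\[
|\na p|\ls\ve^\alpha,\qquad|\na^2p|\ls\ve^{\alpha-1},\qquad|\na h|\ls T^{-\alpha},\qquad|\na^2h|\ls T^{1-\alpha}.
\]
Hence $\|\pi_T\|_{C^{1,\alpha}}\ls1$ and $\|\pi_T\|_{C^1}\ls\ve^\alpha$.

For $|z|<L$ let $R(z)=(1-|z|^2-p(z))^{1/2}$. Then $R\to1$ uniformly as $T\to\infty$, and
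\begin{equation}\label{R}
R^{2T}\le e^{-Tp}=(1+|z|^2/\ve^2)^{1-n}.
\end{equation}
On $\supp b_T$ we have $T|z|^2\le4$ and $T(|z|^2+p)^2\to0$, so the two sides of \eqref{R} are comparable there. Since $\ve^2\le1/T\le|z|^2$ on this set,
\begin{equation}\label{Y}
0<c\le Y:=AR^T\le1\qquad\text{on }\supp b_T.
\end{equation}

\smallskip\noindent\emph{Step 2: the domain.}
Let $T_j=256^j$, so that $L_j=4^{-j}$. Let $\pi_j$ be the function $\pi_{T_j}$ in unitary coordinates whose $w$-axis is spanned by $(\sin2^{-j},0,\dots,0,\cos2^{-j})$. In these coordinates $\supp\pi_j$ lies in the cone $\{|z|\le4L_j|w|\}$. For $j\ge j_0$, with $j_0$ large, these cones meet only at the origin. Put
\[
\rho_0=|z|^2+|w|^2-1+\sum_{j\ge j_0}\pi_j,\qquad D=\{\rho_0<0\}\subset\mathbb B.
\]
The series converges in $C^1$, and its sum has small $C^1$ norm. The terms have disjoint supports and bounded $C^{1,\alpha}$ norms. So $\rho_0\in C^{1,\alpha}$, and $D$ is a star-shaped domain with defining function $\rho_0$.

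From now on we use the $j$-th coordinates and drop the index $j$. For $|z|<L$, the slice of $D$ over $z$ is
\begin{equation}\label{slice}
\{w:|w|^2+h(z,w)<R(z)^2\}.
\end{equation}
Indeed, both sets contain $\{|w|\le\frac34\}$ and lie in $\mathbb D$. For $\frac34\le|w|<1$ we have $\chi_1=1$, and the other terms of the series vanish.

The function $\log(1+|z|^2/\ve^2)$ is plurisubharmonic, so the Levi form of $p$ is at least $-C(TL^2)^{-1}\log T$. By \eqref{slice} and \eqref{Y}, on $D$ we have $h=Eb_T^2|G|^2$, where $G=1+Aw^T$ is holomorphic and $|G|\le2$ over $\supp b_T$. The Levi form of $b_T^2|G|^2$ on a unit vector $X$ is at least
\[
b_T^2|XG|^2-4b_T|Xb_T||G||XG|-C|G|^2|\na^2(b_T^2)|\ge-C|G|^2\big(|\na b_T|^2+|\na^2(b_T^2)|\big)\ge-CT.
\]
So the Levi form of $h$ is at least $-CT^{-\alpha}$ on $D$. The cutoff $\chi_1$ contributes $O(\ve^\alpha)$. If $j_0$ is large, the Levi form of each $\pi_j$ is therefore at least $-\frac12$ on $D$. The supports are disjoint and the series converges uniformly, so $\rho_0-\frac12(|z|^2+|w|^2)$ is plurisubharmonic in $D$.

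\smallskip\noindent\emph{Step 3: the kernel.}
Let $u=B(\cdot,0)$, so that $u(0)>0$ and
\begin{equation}\label{orth}
\int_Du\,\ov w^{\,T}\,dV=0.
\end{equation}
Suppose $u\in C^t(\ov D)$ with $0<t<1$. We show that $t\le\alpha-\gamma$, which proves the theorem. Let $c_k(z)$ be the Taylor coefficients of $u(z,\cdot)$ at $w=0$; they are holomorphic for $|z|<L$. The slice over $z=0$ is $\mathbb D$, so $|c_k(0)|\ls k^{-t}$ uniformly in $j$. Let $R_-^2=R^2-4Eb_T^2$. This is a radial function of $z$, and the disc $\{|w|<R_-\}$ lies in the slice \eqref{slice}. We split the integral in \eqref{orth} into three parts.

The part $J_0$ over $\{|z|\ge L\}$ satisfies $|J_0|\ls(1-L^2)^{T/2}\le e^{-\sqrt T/2}$.

For the part $J_1$ over $\{|z|<L,\ |w|<R_-\}$, the mean value property gives
\[
J_1=\frac\pi{T+1}\int_{|z|<L}c_T(z)R_-^{2T+2}\,dV(z)=\frac{\pi\,c_T(0)}{T+1}\int_{|z|<L}R_-^{2T+2}\,dV(z).
\]
By \eqref{R}, it follows that
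\[
|J_1|\ls T^{-1-t}\ve^{2n-2}\log T=T^{-n-t}A^{-2}\log T.
\]

The remaining part $J_2$ is over a layer contained in $\{b_T\ne0,\ R_-\le|w|<R\}$. Write $w=\sqrt x\,e^{i\theta}$. Below, $o(1)$ is uniform in $z$ and $\theta$ as $j\to\infty$. In the layer, $|w|^T=R^T(1+o(1))$ because $TE\to0$. Also $u(z,w)=u(0,e^{i\theta})+o(1)$ by uniform continuity. By \eqref{slice}, for fixed $z$ and $\theta$ the set of $x$ in the layer has measure
\[
Eb_T^2\big(4-|1+Ye^{iT\theta}|^2+o(1)\big).
\]
So the integral over the layer above $z$ equals
\begin{align*}
&\tfrac12Eb_T^2R^T\int_0^{2\pi}\Big[\big(3-Y^2-Ye^{iT\theta}-Ye^{-iT\theta}\big)e^{-iT\theta}u(0,e^{i\theta})+o(1)\Big]d\theta\\
&\qquad=\pi Eb_T^2R^T\big[(3-Y^2)c_T(0)-Yc_0(0)-Yc_{2T}(0)+o(1)\big]\\
&\qquad=-\pi Eb_T^2R^T\big[Yu(0)+o(1)\big].
\end{align*}
Integrating in $z$ and using \eqref{Y}, we get $|J_2|\gtrsim EA^{-1}T^{1-n}=T^{-n-\alpha}A^{-1}$ for large $j$.

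Since $J_0+J_1+J_2=0$, we conclude that $T^\gamma=A\ls T^{\alpha-t}\log T$ for $T=T_j\to\infty$. Hence $t\le\alpha-\gamma$.\qed

\begin{thebibliography}{HMS14}

\bibitem[AS79]{AS79} P.~Ahern and R.~Schneider, \emph{Holomorphic Lipschitz functions in pseudoconvex domains}, Amer. J. Math. \textbf{101} (1979), 543--565.

\bibitem[Bel81]{Bel81} S.~Bell, \emph{Biholomorphic mappings and the $\dbar$-problem}, Ann. of Math. (2) \textbf{114} (1981), 103--113.

\bibitem[Ber93]{Ber93} B.~Berndtsson, \emph{A smooth pseudoconvex domain in $\C^2$ for which $L^\infty$-estimates for $\dbar$ don't hold}, Ark. Mat. \textbf{31} (1993), 209--219.

\bibitem[BC00]{BC00} B.~Berndtsson and Ph.~Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem[CS01]{CS01} S.-C.~Chen and M.-C.~Shaw, \emph{Partial differential equations in several complex variables}, AMS/International Press, 2001.

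\bibitem[Del98]{Del98} H.~Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\dbar$ equation}, Ann. Inst. Fourier \textbf{48} (1998), 967--997.

\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DF83]{DF83} H.~Donnelly and C.~Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. (2) \textbf{118} (1983), 593--618.

\bibitem[Fef74]{Fef74} C.~Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. \textbf{26} (1974), 1--65.

\bibitem[Gon19]{Gon19} X.~Gong, \emph{H\"older estimates for homotopy operators on strictly pseudoconvex domains with $C^2$ boundary}, Math. Ann. \textbf{374} (2019), 841--880.

\bibitem[HMS14]{HMS14} A.-K.~Herbig, J.~D.~McNeal and E.~J.~Straube, \emph{Duality of holomorphic function spaces and smoothing properties of the Bergman projection}, Trans. Amer. Math. Soc. \textbf{366} (2014), 647--665.

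\bibitem[H\"or65]{Hor65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Ker72]{Ker72} N.~Kerzman, \emph{The Bergman kernel function. Differentiability at the boundary}, Math. Ann. \textbf{195} (1972), 149--158.

\bibitem[KS78]{KS78} N.~Kerzman and E.~M.~Stein, \emph{The Szeg\H o kernel in terms of Cauchy--Fantappi\`e kernels}, Duke Math. J. \textbf{45} (1978), 197--224.

\bibitem[Koh63]{Koh63} J.~J.~Kohn, \emph{Harmonic integrals on strongly pseudo-convex manifolds, I, II}, Ann. of Math. (2) \textbf{78} (1963), 112--148; \textbf{79} (1964), 450--472.

\bibitem[LS12]{LS12} L.~Lanzani and E.~M.~Stein, \emph{The Bergman projection in $L^p$ for domains with minimal smoothness}, Illinois J. Math. \textbf{56} (2012), 127--154.

\bibitem[Lig84]{Lig84} E.~Ligocka, \emph{The H\"older continuity of the Bergman projection and proper holomorphic mappings}, Studia Math. \textbf{80} (1984), 89--107.

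\bibitem[PS77]{PS77} D.~H.~Phong and E.~M.~Stein, \emph{Estimates for the Bergman and Szeg\H o projections on strongly pseudo-convex domains}, Duke Math. J. \textbf{44} (1977), 695--704.

\bibitem[Pom92]{Pom92} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Shi23]{Shi23} Z.~Shi, \emph{Boundary regularity of Bergman kernel in H\"older space}, Pacific J. Math. \textbf{324} (2023), no.~1; arXiv:2207.06292.

\bibitem[Ste70]{Ste70} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem[Xin26]{Xin26} X.~Xing, \emph{Comparison of the Bergman and Szeg\H o kernels on arbitrary bounded pseudoconvex domains with $C^2$ boundary}, arXiv:2610.31043.

\end{thebibliography}

\end{document}
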